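\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\convP}{\stackrel{P}{\rightarrow}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nin}{\noindent}

\title{A short proof of consistency in Hilbertian linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\nin
H\"ormann and Kidzi\'nski showed that the principal components estimator of a Hilbert-Schmidt regression operator is consistent for weakly dependent data when its dimension is chosen by a data-driven rule. We give a short, self-contained proof. It consists of one variance computation and one deterministic inequality, and it never compares empirical and population eigenvectors. The argument also gives convergence in Hilbert-Schmidt norm, covers compact operators and more general truncation rules, and yields the companion theorem on prediction.
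\end{abstract}

\section{Introduction}

Let $H_1$ and $H_2$ be Hilbert spaces and suppose that we observe $n$ pairs $(X_k,Y_k)\in H_1\times H_2$ with
\begin{equation}\label{eq:model}
Y_k=\Psi(X_k)+\varepsilon_k,\quad k\geq 1,
\end{equation}
for an unknown bounded linear operator $\Psi$. Functional regression with scalar or functional response is of this form, and so is the autoregressive Hilbertian model of Bosq~\cite{b00}. The classical estimator $\hat\Psi_K$ regresses the responses on the first $K$ empirical principal components (PCs) of the regressors. See Bosq~\cite{b91}, Cardot et al.~\cite{cfs99}, Hall and Horowitz~\cite{hh07} and Crambes and Mas~\cite{cm13}, where the analysis relies on quantitative conditions on the spectrum of the covariance operator $C$ of the regressors.

H\"ormann and Kidzi\'nski~\cite[Theorem~1]{hk15} proved that, for a data-driven choice of $K$, consistency holds as soon as $\Psi$ is Hilbert-Schmidt and the eigenvalues of $C$ are distinct. Their proof takes eight lemmas. It splits the error into four parts and replaces the empirical eigenvalues and eigenvectors by their limits, one index at a time. Five more lemmas lead to their Theorem~2, on prediction. H\"ormann et al.~\cite{hkr21} later obtained further prediction results for this estimator. We do not know of a shorter proof of the estimation theorem in the literature. The present note offers the following.\medskip

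\nin
(i) We prove the theorem of \cite{hk15} at full strength from a single inequality (Lemma~\ref{lem:det}). The observation behind it is that $\hat C$, the empirical covariance operator, is small on the subspace which the estimator discards. Hence so is $C$, and it is irrelevant whether individual eigenvectors are well estimated.\medskip

\nin
(ii) The proof is self-contained. From spectral theory it needs only the spectral theorem and the min-max formula, and the latter serves only to show that the rule of \cite{hk15} lets $K$ tend to infinity.\medskip

\nin
(iii) Estimation and prediction come out of the same computation, under two simple conditions on the last retained and the first discarded empirical eigenvalue.\medskip

The ingredients have a history. The error identity \eqref{eq:id} is standard, and \cite{hk15} uses it for prediction, though not for estimation. Lemma~\ref{lem:rate} is the coupling argument of H\"ormann and Kokoszka~\cite{hk10} and of \cite[Lemma~1]{hk15}, which we write out in full. Viewing PC regression as a spectral cut-off goes back to the theory of inverse problems (Engl et al.~\cite{ehn96}, Bauer et al.~\cite{bpr07}). From this viewpoint Dicker et al.~\cite{dfh16} and Mollenhauer et al.~\cite{mms22} derive rates for independent data under boundedness or tail conditions and source conditions on the target. Zhao~\cite{z26} treats ridge estimation in functional autoregression, also under a source condition. The closest precedent for our bias bound is Rudi et al.~\cite[Lemma~3.5]{rcr14}, who control an empirical PC projection by inserting powers of $C+tI$ and $\hat C+tI$. We borrow this device. They combine it with the Cordes inequality and an operator Bernstein inequality. In the form used here, with the first power of $C+tI$ alone, the triangle inequality suffices.

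Section~\ref{s:est} contains the setting and the results, Section~\ref{s:conc} a brief conclusion, and Section~\ref{s:proofs} the proofs.

\section{Estimation of $\Psi$}\label{s:est}

\subsection{Notation}

All Hilbert spaces are real and separable. We write $\|\cdot\|$ for the norm of a vector, and $\|\cdot\|_\cL$ and $\|\cdot\|_\cS$ for the operator and Hilbert-Schmidt norms. The operator $x\otimes y$ maps $v$ to $\ip{x}{v}y$. We shall use that
\[
\|A\|_\cL\leq\|A\|_\cS,\qquad \|AB\|_\cS\leq\|A\|_\cS\|B\|_\cL,\qquad \|x\otimes y\|_\cS=\|x\|\,\|y\|.
\]
For a random element $Z$ of a Hilbert space put $\nu_p(Z)=(E\|Z\|^p)^{1/p}$. Random operators are regarded as elements of the Hilbert space of Hilbert-Schmidt operators.

\subsection{Setup}

Dependence is measured as in \cite{hk10}.

\begin{defi}
Let $\delta_i,\delta_i'$, $i\in\mathbb{Z}$, be i.i.d.\ elements of a measurable space, and let $W_k=f(\delta_k,\delta_{k-1},\ldots)$ for a measurable, Hilbert space valued $f$. For $r\geq1$ put $W_r^{(r)}=f(\delta_r,\ldots,\delta_1,\delta_0',\delta_{-1}',\ldots)$. The sequence $\{W_k\}$ is $L^4$--$m$--approximable if
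\[
\nu_4(W_0)<\infty\quad\text{and}\quad\sum_{r\geq1}\nu_4\big(W_r-W_r^{(r)}\big)<\infty.
\]
\end{defi}

We work under the assumption of \cite{hk15}.\medskip

\nin
{\bf (A):} {\em The operator $\Psi$ is bounded. The pairs $W_k=(X_k,\varepsilon_k)\in H_1\oplus H_2$ are centred and $L^4$--$m$--approximable, $\{\varepsilon_k\}$ is white noise, and $E[X_k\otimes\varepsilon_k]=0$.}\medskip

The white noise property will not be needed.

\begin{rmk}
In \cite{hk15} approximability is required of $\{X_k\}$ and of $\{\varepsilon_k\}$, and the proof of Lemma~1 there uses the same innovations for both. This is what {\bf (A)} says. Some joint condition is unavoidable. Indeed, let $\Psi=0$, let the $X_k$ be i.i.d.\ centred Gaussian, and let $\varepsilon_k=sX_k$ for a single independent random sign $s$. Each of the two sequences is i.i.d.\ and $E[X_k\otimes\varepsilon_k]=0$, but the estimator \eqref{eq:est} has operator norm one for every $K\geq1$.
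\end{rmk}

\subsection{The estimator}

Let $C=E[X_1\otimes X_1]$. Almost surely $X_k$ lies in the closure of the range of $C$. As in \cite{hk15}, we take $H_1$ to be this closure and assume that it has infinite dimension. Thus $H_1$ has an orthonormal basis $\{v_j\}$ with
\[
Cv_j=\lambda_jv_j,\qquad \lambda_1\geq\lambda_2\geq\cdots>0,\qquad \sum_{j\geq1}\lambda_j=E\|X_1\|^2<\infty.
\]
Define
\[
\hat C=\frac1n\sum_{k=1}^nX_k\otimes X_k,\qquad
\hat\Delta=\frac1n\sum_{k=1}^nX_k\otimes Y_k,\qquad
\hat\Lambda=\frac1n\sum_{k=1}^nX_k\otimes\varepsilon_k.
\]
Let $\hat\lambda_1\geq\hat\lambda_2\geq\cdots\geq0$ be the eigenvalues of $\hat C$, and let $\{\hat v_j\}$ be any measurable choice of corresponding orthonormal eigenvectors. For $0\leq K\leq\mathrm{rank}(\hat C)$ the PC estimator is
\begin{equation}\label{eq:est}
\hat\Psi_K(x)=\sum_{j=1}^K\frac{\hat\Delta(\hat v_j)}{\hat\lambda_j}\ip{\hat v_j}{x}.
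\end{equation}
We set $\lambda_0=\hat\lambda_0=\infty$. The spectral gaps are $\alpha_j=\min\{\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1}\}$, $j\geq1$, and $\hat\alpha_j$ is formed in the same way from the $\hat\lambda_j$.

\subsection{Consistency results}

The truncation rule of \cite{hk15} reads as follows, with $\max\emptyset=0$.\medskip

\nin
{\bf (K):} {\em For a sequence $m_n\to\infty$ with $m_n^6=o(n)$, take $K_n=\min(B_n,E_n,\lfloor m_n\rfloor)$, where}
\[
B_n=\max\{j\geq1:\hat\lambda_j\geq1/m_n\},\qquad
E_n=\max\{k\geq1:\hat\alpha_1,\ldots,\hat\alpha_k\geq1/m_n\}.
\]

Our first result is Theorem~1 of \cite{hk15}, with the Hilbert-Schmidt norm added to the conclusion.

\begin{thm}\label{thm:main}
In model \eqref{eq:model}, let {\bf (A)} and {\bf (K)} hold. If $\Psi$ is Hilbert-Schmidt and the $\lambda_j$ are distinct, then, as $n\to\infty$,
\[
\|\hat\Psi_{K_n}-\Psi\|_\cL\leq\|\hat\Psi_{K_n}-\Psi\|_\cS\convP0.
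\]
\end{thm}

The rule {\bf (K)} and the distinctness of the eigenvalues enter the proof only through the following property.\medskip

\nin
{\bf (T):} {\em The random integers $0\leq K_n\leq\mathrm{rank}(\hat C)$ satisfy $\sqrt n\,\hat\lambda_{K_n}\convP\infty$ and $\hat\lambda_{K_n+1}\convP0$.}

\begin{thm}\label{thm:gen}
In model \eqref{eq:model}, let {\bf (A)} and {\bf (T)} hold. The $\lambda_j$ need not be distinct.
\begin{itemize}
\item[(a)] If $\Psi$ is Hilbert-Schmidt, then $\|\hat\Psi_{K_n}-\Psi\|_\cS\convP0$.
\item[(b)] If $\Psi$ is compact, then $\|\hat\Psi_{K_n}-\Psi\|_\cL\convP0$.
\item[(c)] For every bounded $\Psi$ we have $\|\hat\Psi_{K_n}(\xi_n)-\Psi(\xi_n)\|\convP0$ whenever each $\xi_n$ has the law of $X_1$. The $\xi_n$ may depend on the sample in any way.
\end{itemize}
\end{thm}

If $m_n\to\infty$ and $m_n=o(\sqrt n)$, then $K_n=B_n$ satisfies {\bf (T)}, because $\hat\lambda_{B_n+1}<1/m_n\leq\hat\lambda_{B_n}$. The threshold $1/m_n$ may be replaced by $\hat\lambda_1/m_n$, since $\hat\lambda_1=\|\hat C\|_\cL\convP\|C\|_\cL>0$ by Lemma~\ref{lem:rate} below. With this threshold and $\xi_n=X_n$, part (c) is Theorem~2 of \cite{hk15}. Compactness is necessary in (b), as the estimator has finite rank.

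\section{Conclusion}\label{s:conc}

The PC estimator is consistent when the last retained empirical eigenvalue dominates the sampling error $n^{-1/2}$ and the first discarded one tends to zero. Neither the spectral gaps nor the exponent $6$ in {\bf (K)} play a role in the error bound. Distinct eigenvalues are needed in Theorem~\ref{thm:main} only because that particular rule stops when it meets a small gap.

\section{Proofs}\label{s:proofs}

Assumption {\bf (A)} is in force throughout. For $t>0$ we put
\[
\eta_n=\big(\|\hat C-C\|_\cS^2+\|\hat\Lambda\|_\cS^2\big)^{1/2},\qquad T_t=t(C+tI)^{-1}.
\]
The operator $T_t$ is deterministic and self-adjoint, and $T_tv_j=\frac{t}{\lambda_j+t}v_j$. In particular $\|T_t\|_\cL\leq1$.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{lem}\label{lem:rate}
We have $E\eta_n^2=O(1/n)$.
\end{lem}

\begin{proof}
Let $Z_k=X_k\otimes W_k-E[X_0\otimes W_0]$, an operator from $H_1$ to $H_1\oplus H_2$. Since $E[X_0\otimes\varepsilon_0]=0$, the two components of $n^{-1}\sum_{k=1}^nZ_k$ are $\hat C-C$ and $\hat\Lambda$. So this average has Hilbert-Schmidt norm $\eta_n$. Also $\nu_2(Z_0)\leq\nu_4(W_0)^2<\infty$.

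Let $Z_r'$ be formed like $Z_r$, but from $W_r^{(r)}=(X_r^{(r)},\varepsilon_r^{(r)})$. It is centred and independent of $Z_0$, whence $E\ip{Z_0}{Z_r}_\cS=E\ip{Z_0}{Z_r-Z_r'}_\cS$ for $r\geq1$. By stationarity and the Cauchy-Schwarz inequality,
\[
nE\eta_n^2\leq\nu_2(Z_0)^2+2\nu_2(Z_0)\sum_{r\geq1}\nu_2(Z_r-Z_r').
\]
As $Z_r-Z_r'=(X_r-X_r^{(r)})\otimes W_r+X_r^{(r)}\otimes(W_r-W_r^{(r)})$, the same inequality gives
\[
\nu_2(Z_r-Z_r')\leq2\nu_4(W_0)\,\nu_4\big(W_r-W_r^{(r)}\big),
\]
which is summable by {\bf (A)}.
\end{proof}

The second lemma holds for each realization of the sample.

\begin{lem}\label{lem:det}
Let $\Psi$ be Hilbert-Schmidt and $t>0$. If $\hat\lambda_K>0$ and $\eta_n+\hat\lambda_{K+1}\leq t$, then
\begin{equation}\label{eq:key}
\|\hat\Psi_K-\Psi\|_\cS\leq\frac{\eta_n}{\hat\lambda_K}+2\|\Psi T_t\|_\cS.
\end{equation}
\end{lem}

\begin{proof}
Put $R=\sum_{j\leq K}\hat\lambda_j^{-1}\hat v_j\otimes\hat v_j$ and $Q=I-\sum_{j\leq K}\hat v_j\otimes\hat v_j$. Then $\hat\Psi_K=\hat\Delta R$ and $\hat CR=I-Q$, while \eqref{eq:model} gives $\hat\Delta=\Psi\hat C+\hat\Lambda$. Therefore
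\begin{equation}\label{eq:id}
\hat\Psi_K-\Psi=\hat\Lambda R-\Psi Q,\qquad\text{where}\quad\|\hat\Lambda R\|_\cS\leq\eta_n/\hat\lambda_K.
\end{equation}
Since $Q$ is an orthogonal projection and $\|\hat CQ\|_\cL=\hat\lambda_{K+1}$,
\[
\|(C+tI)Q\|_\cL\leq\|C-\hat C\|_\cL+\hat\lambda_{K+1}+t\leq2t.
\]
With $G=t^{-1}(C+tI)Q$, this says that
\begin{equation}\label{eq:fac}
Q=T_tG,\qquad\|G\|_\cL\leq2.
\end{equation}
Hence $\|\Psi Q\|_\cS\leq2\|\Psi T_t\|_\cS$, and \eqref{eq:key} follows from \eqref{eq:id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\em Step 1: the rule satisfies {\bf (T)}.} From $K_n\leq B_n$ we get $\sqrt n\,\hat\lambda_{K_n}\geq\sqrt n/m_n\to\infty$. The min-max formula
\[
\lambda_j=\max_{\dim V=j}\ \min_{x\in V,\,\|x\|=1}\ip{Cx}{x}
\]
and its analogue for $\hat C$ give Weyl's inequality $|\hat\lambda_j-\lambda_j|\leq\eta_n$. Fix $p\geq1$. By Lemma~\ref{lem:rate}, the variables $\hat\lambda_p,\hat\alpha_1,\ldots,\hat\alpha_p$ converge in probability to $\lambda_p,\alpha_1,\ldots,\alpha_p$, which are all positive. Since $m_n\to\infty$, it follows that $P(K_n\geq p)\to1$. On this event $\hat\lambda_{K_n+1}\leq\hat\lambda_p\leq\lambda_p+\eta_n$. As $\lambda_p$ can be made arbitrarily small, $\hat\lambda_{K_n+1}\convP0$.

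{\em Step 2: {\bf (T)} implies consistency.} By {\bf (T)} and Lemma~\ref{lem:rate}, for each fixed $t>0$,
\begin{equation}\label{eq:lim}
\eta_n/\hat\lambda_{K_n}\convP0\qquad\text{and}\qquad P\big(\eta_n+\hat\lambda_{K_n+1}\leq t\big)\to1.
\end{equation}
Since $\sum_j\|\Psi v_j\|^2<\infty$ and every $\lambda_j$ is positive, dominated convergence gives
\begin{equation}\label{eq:dom}
\|\Psi T_t\|_\cS^2=\sum_{j\geq1}\Big(\frac{t}{\lambda_j+t}\Big)^2\|\Psi v_j\|^2\to0\qquad(t\downarrow0).
\end{equation}
Given $\epsilon>0$, choose $t$ with $2\|\Psi T_t\|_\cS\leq\epsilon/2$. Then \eqref{eq:key} and \eqref{eq:lim} show that $P(\|\hat\Psi_{K_n}-\Psi\|_\cS>\epsilon)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gen}}

Part (a) is Step~2 above. For the other parts, note that \eqref{eq:id}, \eqref{eq:fac} and \eqref{eq:lim} were derived using only that $\Psi$ is bounded. Write $\Omega_{n,t}$ for the event $\{\eta_n+\hat\lambda_{K_n+1}\leq t\}$.\medskip

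\nin
(b) On $\Omega_{n,t}$, relations \eqref{eq:id} and \eqref{eq:fac} give \eqref{eq:key} for $K=K_n$ with operator norms on both sides. For every operator $F$ of finite rank,
\[
\|\Psi T_t\|_\cL\leq\|\Psi-F\|_\cL+\|FT_t\|_\cS.
\]
The last term tends to zero as $t\downarrow0$, by \eqref{eq:dom} applied to $F$. Since $\Psi$ is compact, $\|\Psi-F\|_\cL$ can be made arbitrarily small. Thus $\|\Psi T_t\|_\cL\to0$, and we conclude as in Step~2.\medskip

\nin
(c) Taking adjoints in \eqref{eq:fac} gives $Q=G^*T_t$. By \eqref{eq:id}, on $\Omega_{n,t}$,
\[
\|\hat\Psi_{K_n}(\xi_n)-\Psi(\xi_n)\|\leq\frac{\eta_n}{\hat\lambda_{K_n}}\|\xi_n\|+2\|\Psi\|_\cL\|T_t\xi_n\|.
\]
The first term tends to zero in probability by \eqref{eq:lim}, because the law of $\xi_n$ is fixed. As $T_t$ is deterministic, the law of the second term does not depend on $n$, and by dominated convergence
\[
E\|T_t\xi_n\|^2=\sum_{j\geq1}\Big(\frac{t}{\lambda_j+t}\Big)^2\lambda_j\to0\qquad(t\downarrow0).
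\]
Apply Markov's inequality to the second term, let $n\to\infty$, and then let $t\downarrow0$. \qed

\end{document}
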